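\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumerate,a4wide,hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{DEF}[THM]{Definition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}

\newcommand\rk{\operatorname{rk}}
\newcommand\GF{\mathrm{GF}(2)}
\newcommand\cf[1]{\mathscr{#1}}
\newcommand\TM[2]{\mathcal{T\!M}_{#2}(#1)}

\begin{document}
\title{Shrub-depth and Vertex-minors: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hliněný, Kwon, Obdržálek and Ordyniak proved that vertex-minors do not
increase the shrub-depth of a graph class, and that all members of a class of
bounded shrub-depth are vertex-minors of graphs of bounded tree-depth. We give
short proofs of both statements, with explicit bounds, using only elementary
linear algebra. The first comes down to two matrix identities. The second is a
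direct construction, which also yields their theorem on bipartite graphs and
pivot-minors.
\end{abstract}

\maketitle

\section{Introduction}

A width parameter of graphs is usually studied together with a containment
relation under which it cannot grow. For tree-width this relation is the graph
minor. For rank-width it is the \emph{vertex-minor}, generated by local
complementations and vertex deletions, along with its restricted form, the
\emph{pivot-minor}~\cite{Oum05}. A theorem of Kwon and Oum~\cite{KO14} links
the two settings: graphs of rank-width $k$ arise as pivot-minors of graphs of
tree-width at most $2k$.

Hliněný, Kwon, Obdržálek and Ordyniak~\cite{HKOO} found the corresponding link
between \emph{tree-depth}~\cite{NO06} and its dense analogue,
\emph{shrub-depth}~\cite{GHNOOR12}. Their main result has two halves. First,
closing a class under vertex-minors leaves its shrub-depth unchanged. Second,
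each class of bounded shrub-depth consists of vertex-minors of graphs of
bounded tree-depth. They also showed that pivot-minors suffice in the second
half if the graphs are bipartite.

Their proof of the first half goes through logic. It combines the definability
of local equivalence in counting monadic second-order logic, due to Courcelle
and Oum~\cite{CO07}, with a characterisation of shrub-depth by interpretations
in trees~\cite{GHNOOR12,GH15}. The second half and its bipartite version pass
through two further parameters, SC-depth and BSC-depth, and rely on the
equivalence of bounded SC-depth and bounded shrub-depth~\cite{GHNOOR12}.

A route to the first half without logic was later provided by DeVos, Kwon and
Oum~\cite{DKO}. Their \emph{rank-depth} is defined by cut-ranks, so it is
monotone under vertex-minors, and they prove that it is bounded exactly when
shrub-depth is. Here the work lies in recovering a tree-model from bounds on
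cut-ranks. This takes a structural description of the edges between the parts
of a partition, followed by an encoding in a universal graph.

We avoid this reconstruction. At each node of a tree-model, the adjacency
matrix is visibly a block-diagonal matrix plus a matrix of low rank. We carry
this decomposition through the local complementations
(Lemma~\ref{lem:key}), and read the new colours off a factorisation of the
low-rank summand. For a graph $G$ with a tree-model of $m$ colours and
depth~$d$, we obtain the following. Every vertex-minor of $G$ has a tree-model
of $2^{8md}$ colours and the same depth (Theorem~\ref{thm:local} and
Corollary~\ref{cor:monotone}). The graph $G$ is a vertex-minor of a graph of
tree-depth at most $2md+1$ (Theorem~\ref{thm:td}). Finally, if $G$ has
chromatic number at most $k$, then it is a pivot-minor of a graph of tree-depth
at most $2kmd+1$ (Theorem~\ref{thm:pivot}). None of these proofs relies on an
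earlier result about shrub-depth or vertex-minors.

Several ideas do come from earlier work. The partitions attached to the nodes
of a tree are those of~\cite{DKO}. The way we update a pair of matrices under a
local complementation is the one underlying Bouchet's isotropic
systems~\cite{Bou88}, in the matrix form of Van den Nest, Dehaene and
De~Moor~\cite{VDD04}. The closest relatives of Lemma~\ref{lem:key} are
Lemmas~7.1 and~7.2 of Campbell et al.~\cite{CGHKMOW}, also see~\cite{BCKMST}.
They compare low-rank perturbations with perturbations defined by
vertex-minors, at the same cost of a factor of two. The version of our lemma
for symmetric matrices can be deduced from them, whereas our proof is a direct
calculation. Lastly, the device of complementing edges by means of auxiliary
vertices is taken from~\cite{HKOO}. We apply it to the tree-model itself, which
removes the need for SC-depth and BSC-depth.

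\section{Preliminaries}

Graphs are finite and simple, and have at least one vertex. Matrices and
vectors are over $\GF$. We write $A(G)$ for the adjacency matrix of $G$, $I$
for the identity matrix, and $\rk$ for rank. In a rooted tree, the \emph{depth}
of a node is its distance from the root. A node is a \emph{leaf} if it has no
children, and is \emph{inner} otherwise. The set of leaves below a node $t$ is
denoted by $V_t$, where $V_t=\{t\}$ for a leaf.

\subsection*{Local complementation and Pivoting}
The graph $G*v$, obtained by \emph{local complementation} at $v$, arises from
$G$ by complementing each pair of distinct neighbours of $v$, that is, by
changing it from an edge to a non-edge or conversely. Graphs related by a
sequence of such operations are \emph{locally equivalent}. To \emph{pivot} an
edge $uv$ is to replace $G$ by $G*u*v*u$. The \emph{vertex-minors} of $G$ are
the graphs obtainable by local complementations and vertex deletions, and its
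\emph{pivot-minors} are those obtainable by pivots and vertex deletions.
Deletions can always be postponed to the end, so every vertex-minor of $G$ is
an induced subgraph of a graph locally equivalent to~$G$.

\subsection*{Tree-depth}
A graph has \emph{tree-depth} at most $k$ if there is a rooted forest on its
vertex set in which every root-to-leaf path has at most $k$ vertices, such that
each edge of the graph joins a vertex to one of its ancestors.

\section{Tree-models and Local Complementation}

In this section we prove that shrub-depth is monotone under vertex-minors. We
begin with its definition.

\begin{DEF}[Tree-model and shrub-depth \cite{GHNOOR12}]
A \emph{tree-model of $m$ colours and depth $d$} of a graph $G$ is a pair
$(T,c)$, where
\begin{enumerate}[i.]
\item $T$ is a rooted tree whose leaves are the vertices of $G$ and all have
depth $d$,
\item $c$ is a map from $V(G)$ to $\{1,\dots,m\}$, and
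\item the adjacency of distinct vertices $u,v$ is determined by $c(u)$, $c(v)$
and the depth of the lowest common ancestor of $u$ and $v$ (equivalently, their
distance in $T$).
\end{enumerate}
Let $\TM dm$ be the class of graphs with such a model. The \emph{shrub-depth}
of a class $\cf C$ is the least $d$ such that $\cf C\subseteq\TM dm$ for some
$m$, and is infinite if there is no such $d$.
\end{DEF}

For $0\le i<d$, put $S_i(a,b)=1$ if some edge of $G$ has ends of colours $a$
and $b$ whose lowest common ancestor has depth $i$, and put $S_i(a,b)=0$
otherwise. Then, for distinct vertices $u,v$ with lowest common ancestor at
depth $i$,
\begin{equation}\label{eq:model}
A(G)_{uv}=S_i(c(u),c(v)).
\end{equation}

Let $\Pi$ be a partition of $V(G)$. A $V(G)\times V(G)$ matrix is
\emph{block-diagonal} if its $(u,v)$-entry is zero whenever $u$ and $v$ lie in
distinct parts of $\Pi$. Such matrices are closed under sums and products, and
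include all diagonal matrices. Define
\[
\rk_\Pi(G)=\min\{\rk(A(G)+D): D\text{ is block-diagonal}\}.
\]
This is the least rank of a matrix, not necessarily symmetric, which agrees
with $A(G)$ between distinct parts.

\begin{LEM}\label{lem:key}
If $H$ is locally equivalent to $G$, then $\rk_\Pi(H)\le2\rk_\Pi(G)$.
\end{LEM}

\begin{proof}
Let $r=\rk_\Pi(G)$. We first show that for every $H$ locally equivalent to $G$
there are block-diagonal matrices $P,Q$ such that, with $A=A(H)$,
\begin{equation}\label{eq:inv}
\rk(AP+Q)\le r\qquad\text{and}\qquad \ker P\cap\ker Q=\{0\}.
\end{equation}
For $H=G$, take $P=I$ and let $Q$ attain the minimum defining $r$.

Suppose that $P,Q$ work for $H$, and consider $H*v$. Let $E$ and $N$ be the
diagonal matrices whose ones are at $v$ and at the neighbours of $v$ in $H$,
respectively. The adjacency matrix of $H*v$ is $A'=A+AEA+N$. We have $A'E=AE$
since $v$ keeps its neighbours, and $EN=NE=0$ since $v$ is not one of them. The
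matrices
\[
P'=P+EQ,\qquad Q'=Q+NP
\]
are block-diagonal, and
\[
A'P'+Q'=(A+AEA+N)P+AEQ+Q+NP=(I+AE)(AP+Q)
\]
has rank at most $r$. Moreover $P=P'+EQ'$ and $Q=Q'+NP'$, so
$\ker P'\cap\ker Q'=\{0\}$. This proves~\eqref{eq:inv} by induction on the
number of local complementations.

By~\eqref{eq:inv}, the map $AP+Q$ is injective on $\ker P$, and hence
$\dim\ker P\le r$. Choose a block-diagonal matrix $W$ with $PWP=P$: in each
block, let $W$ send the vectors of a basis of the image of $P$ to preimages,
and extend this to a linear map. Then $I+PW$ vanishes on the image of $P$, so
its rank is at most $\dim\ker P\le r$. Consequently
\[
A+QW=A(I+PW)+(AP+Q)W
\]
has rank at most $2r$. Since $QW$ is block-diagonal, we are done.
\end{proof}

\begin{THM}\label{thm:local}
If $G\in\TM dm$ and $H$ is locally equivalent to $G$, then
$H\in\TM d{2^{8md}}$.
\end{THM}

\begin{proof}
Let $(T,c)$ be a model of $G$. We keep the tree and recolour its leaves. For an
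inner node $t$ of depth $i$, let $\Pi_t$ be the partition of $V(G)$ into the
sets $V_s$ for the children $s$ of $t$ and, if it is non-empty, the set
$V(G)\setminus V_t$. By~\eqref{eq:model}, the matrix $R$ given by
\[
R_{uv}=\begin{cases}
S_i(c(u),c(v))&\text{if }u,v\in V_t,\\
0&\text{if }u,v\notin V_t,\\
A(G)_{uv}&\text{otherwise}
\end{cases}
\]
agrees with $A(G)$ between distinct parts of $\Pi_t$. A vertex outside $V_t$
has the same lowest common ancestor with all members of $V_t$. Hence members of
$V_t$ of equal colour have equal rows and equal columns in $R$. The rows
indexed by $V_t$ thus have rank at most $m$. The remaining rows vanish outside
the columns indexed by $V_t$, so they too have rank at most $m$. Therefore
$\rk_{\Pi_t}(G)\le2m$, and Lemma~\ref{lem:key} gives $\rk_{\Pi_t}(H)\le4m$.

Factorising a matrix of rank at most $4m$ which witnesses this, we get vectors
$x_t(v),y_t(v)\in\GF^{4m}$ for $v\in V(G)$ such that
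\[
A(H)_{uv}=x_t(u)\cdot y_t(v)\quad
\text{whenever $t$ is the lowest common ancestor of $u$ and $v$.}
\]
Colour each leaf $v$ by the list of the $d$ pairs $(x_t(v),y_t(v))$, where $t$
runs through the inner nodes above $v$ in order of depth. There are $2^{8md}$
possible lists. The depth of the lowest common ancestor of $u$ and $v$ tells us
which entries of their lists to multiply to obtain $A(H)_{uv}$, so this is a
tree-model of~$H$.
\end{proof}

The first half of the main result, \cite[Theorem~3.5 and Corollary~3.6]{HKOO},
follows at once.

\begin{COR}\label{cor:monotone}
Every class $\cf C$ has the same shrub-depth as its closure under local
equivalence, and as its closure under vertex-minors.
\end{COR}

\begin{proof}
A tree-model restricts to any induced subgraph: keep only the paths from the
root to the surviving leaves. So if $\cf C\subseteq\TM dm$, then both closures
lie in $\TM d{2^{8md}}$ by Theorem~\ref{thm:local}. Conversely, both closures
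contain $\cf C$.
\end{proof}

\section{From small Shrub-depth to small Tree-depth}

For the second half we start with no edges on $V(G)$, and let each inner node
of the model correct the adjacencies prescribed by its parent. One auxiliary
edge per colour is enough for this.

\begin{LEM}\label{lem:build}
Let $(T,c)$ be a tree-model of $G$ of $m$ colours and depth $d$. Then $G$ is a
vertex-minor of a graph $U$ of tree-depth at most $2md+1$. If no edge of $G$
has both ends of the same colour, then $G$ is a pivot-minor of~$U$.
\end{LEM}

\begin{proof}
Put $F_i=S_i+S_{i-1}$, where $S_{-1}=0$. Begin with the edgeless graph on
$V(G)$. For each inner node $t$, say of depth $i$, and each colour $a$, add an
edge $pq$ on two new vertices $p=p_{t,a}$ and $q=q_{t,a}$, and join them,
respectively, to the disjoint sets
\[
X=\{v\in V_t: c(v)=a\}\quad\text{and}\quad
Y=\{v\in V_t: c(v)>a,\ F_i(a,c(v))=1\}.
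\]
Call the resulting graph $U$. If we replace each inner node of $T$ by a
downward path through its $2m$ new vertices, we obtain a rooted tree showing
that $U$ has tree-depth at most $2md+1$.

Consider local complementations at $q$, $p$, $q$, in this order. At the moment
each is performed, the neighbourhood of its vertex is, respectively,
\[
\{p\}\cup Y,\qquad \{q\}\cup X\cup Y,\qquad \{p\}\cup X.
\]
Within $V(G)$, the first two operations together complement the pairs between
$X$ and $Y$ and the pairs inside $X$. All three together, which form a pivot,
complement only the pairs between $X$ and~$Y$. No neighbourhood of any other
new vertex changes. We may therefore treat the edges $p_{t,a}q_{t,a}$ one after
another, performing the first two operations if $F_i(a,a)=1$, and all three
otherwise.

Let $u,v\in V(G)$ be distinct, with $a=c(u)\le c(v)=b$ and with lowest common
ancestor at depth~$\ell$. The pair $uv$ can be complemented only by an edge
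$p_{t,a}q_{t,a}$ where $t$ is a common ancestor of $u$ and $v$. For the common
ancestor of depth $i$, this happens exactly when $F_i(a,b)=1$. The final
adjacency of $u$ and $v$ is thus
\[
\sum_{i=0}^{\ell}F_i(a,b)=S_\ell(a,b)=A(G)_{uv},
\]
and deleting the new vertices leaves $G$. If no edge of $G$ has both ends of
the same colour, then $S_i(a,a)=0$ for all $i$ and $a$. In that case
$F_i(a,a)=0$ as well, and we have used only pivots.
\end{proof}

Adding a disjoint clique to $U$ raises its tree-depth to any larger value we
wish. Hence the lemma gives \cite[Theorem~4.4]{HKOO} in the following explicit
form.

\begin{THM}\label{thm:td}
Let $\cf C$ be a class of bounded shrub-depth, say $\cf C\subseteq\TM dm$. Then
each member of $\cf C$ is a vertex-minor of a graph of tree-depth $2md+1$.\qed
\end{THM}

\section{Graphs of small Chromatic Number}

The bipartite theorem \cite[Theorem~5.4]{HKOO} needs no further construction.
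It is the case $k=2$ of the next statement.

\begin{THM}\label{thm:pivot}
Every graph $G\in\TM dm$ of chromatic number at most $k$ is a pivot-minor of a
graph of tree-depth $2kmd+1$.
\end{THM}

\begin{proof}
Pair the colour of each vertex in the model with its colour in a proper
$k$-colouring of~$G$. This is a tree-model of $km$ colours and depth $d$ in
which adjacent vertices have distinct colours. Apply Lemma~\ref{lem:build}, and
add a disjoint clique if necessary.
\end{proof}

\section{Conclusions}

We close by asking how much room there is for improvement in the two halves.

The factor of two in Lemma~\ref{lem:key} is best possible. For the partition
into singletons and $n\ge3$, the clique $K_n$ has $\rk_\Pi=1$, while the
locally equivalent star has $\rk_\Pi=2$. The exponential dependence on $m$ in
Theorem~\ref{thm:local} cannot be avoided either.

\begin{PROP}
For each $k\ge1$, some graph in $\TM2{2k+1}$ has a vertex-minor all of whose
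tree-models of depth $2$ use at least $2^k/(k+1)$ colours.
\end{PROP}

\begin{proof}
Let $B$ have vertices $h_1,\dots,h_k$ and $z_X$ for $X\subseteq\{1,\dots,k\}$,
and edges $z_Xh_j$ for $j\in X$. Let $G$ arise from $B$ by subdividing each
edge $z_Xh_j$ with a vertex $w_{X,j}$. Locally complementing at the subdividing
vertices and deleting them returns $B$. To model $G$, give one parent to all
the $h_j$, and for each $X$ give one parent to $z_X$ and its neighbours. Use
one colour for all the $z_X$ and, for each $j$, one colour for $h_j$ and one
for all the $w_{X,j}$.

In a model of $B$ of depth $2$, the set $X$ is determined by the colour of
$z_X$ and by the set of those $h_j$ which share its parent. There are at most
$k+1$ possibilities for the latter, and the bound follows.
\end{proof}

As for the second half, some hypothesis is needed in Theorem~\ref{thm:pivot},
because a graph of tree-depth at most $h$ has no $K_n$ pivot-minor for
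$n>3^{h-1}$ \cite[Proposition~4.7]{HKOO}. Cliques are in fact the only
obstacle. Each colour class of a tree-model induces a cograph, and cographs are
perfect, so a graph in $\TM dm$ with clique number $\omega$ has chromatic
number at most $m\omega$. By Theorem~\ref{thm:pivot}, a class of bounded
shrub-depth therefore consists of pivot-minors of graphs of bounded tree-depth
if and only if its clique number is bounded.

\end{document}
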